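\documentclass{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Endo}{\mathrm{End}}
\newcommand{\stEndo}{\underline{\mathrm{End}}}
\newcommand{\coker}{\mathrm{coker}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\add}{\mathrm{add}}
\newcommand{\rad}{\mathrm{rad}\,}
\newcommand{\rmod}{\mbox{mod-}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\uB}{\underline{\mathcal{B}}}
\newcommand{\ul}[1]{\underline{#1}}

\newtheorem{therm}{Theorem}[section]
\newtheorem{propos}[therm]{Proposition}
\newtheorem{lemma}[therm]{Lemma}
\newtheorem{coro}[therm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of Dugas's periodicity theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be a $d$-cluster tilting object of a Frobenius category that is stably isomorphic to $\Omega^d T$, and let $\Lambda$ and $\Gamma$ be its ordinary and stable endomorphism algebras. Dugas computed $\Tor^{\Lambda}_*(-,\Gamma)$, identified the $(d+2)^{th}$ bimodule syzygy of $\Gamma$ with the twist of $\Gamma$ by $\Omega^d$, and deduced that $\Gamma$ is periodic when $\Omega^d$ has finite order. We give a short proof of the whole theorem, uniform in $d \geq 1$, that uses only textbook homological algebra. The bimodule resolution is obtained by cutting off the bar complex $\Gamma \otimes \Lambda^{\otimes \bullet} \otimes \Gamma$ with a cokernel in degree $d+1$. This cokernel is projective by Nakayama's lemma.
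\end{abstract}

\maketitle

\section{Introduction}

This article gives an elementary proof of a theorem of Dugas \cite{Dug} that produces periodic algebras from cluster tilting objects. A finite-dimensional algebra $\Gamma$ over a field $k$ is {\it periodic} if $\Omega^n_{\Gamma^e}(\Gamma) \cong \Gamma$ as bimodules for some $n>0$, and the least such $n$ is its {\it period}. Auslander and Reiten \cite{DTr} and Buchweitz \cite{Buch} traced the periodicity of certain stable Auslander algebras back to that of the syzygy functor of the underlying category. Dugas extended this to Iyama's $d$-cluster tilting objects \cite{Iyama1}, with applications to the algebras that Burban, Iyama, Keller and Reiten \cite{BIKR} attach to hypersurface singularities.

To state the theorem, let $\B$ be a $k$-linear exact Frobenius category whose stable category $\uB$ is Hom-finite. Dugas's results on bimodules are proved under the standing assumption that $k$ is perfect, or that $\Gamma$ splits over a separable extension of $k$ \cite[\S 3]{Dug}. Either condition makes $\Gamma/\rad\Gamma$ a separable $k$-algebra, which is what we assume. An example in Section 4 shows that this assumption cannot be omitted.

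\begin{therm}[Dugas, Theorem 1.1 in \cite{Dug}]\label{main}
Let $d \geq 1$, and let $T \in \B$ be a $d$-cluster tilting object with $\Omega^d T \cong T$ in $\uB$. Put $\Lambda = \Endo_{\B}(T)$ and $\Gamma = \stEndo_{\B}(T)$. Suppose that $\Gamma/\rad\Gamma$ is separable and that no block of $\Gamma$ is semisimple.
\begin{enumerate}
\item $\Tor_i^{\Lambda}(M,\Gamma) = 0$ for all $M \in \rmod\Gamma$ and all $i \neq 0, d+1$.
\item There are bimodule isomorphisms $\Omega^{d+2}_{\Gamma^e}(\Gamma) \cong \Tor_{d+1}^{\Lambda}(\Gamma,\Gamma) \cong \uB(T,\Omega^d T) \cong {}_{\sigma}\Gamma$, where $\sigma$ is the automorphism of $\Gamma$ induced by $\Omega^d$. In particular these bimodules are invertible, and the minimal projective resolution of $\Gamma$ over $\Gamma^e$ is quasi-periodic.
\item If the functor $\Omega^d$ has order $r$ on $\ul{\add(T)}$, then $\Gamma$ is periodic and its period divides $(d+2)r$.
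\end{enumerate}
\end{therm}

The proof in \cite{Dug} has two stages. For $d \geq 2$, each $\Gamma$-module is written as $\uB(T,X)$ and resolved over $\Lambda$ and over $\Gamma$ in parallel, by following objects through a chain of auxiliary subcategories of $\B$. This gives (1) and a functorial description of $\Omega_{\Gamma}^{d+2}$, from which it follows that $\Gamma$ is self-injective; for $d=1$ the corresponding statements are quoted from \cite{Buch}. In the second stage, a bimodule resolution of $\Lambda$ is tensored down to a complex $Q_{\bullet}$ of $\Gamma$-bimodules. Its boundaries in degree $d+1$ are shown to be projective by a theorem of Auslander and Reiten \cite[Theorem 3.1]{TEG}, and self-injectivity is used to split them off.

Two other approaches have appeared since. Chan, Darp\"o, Iyama and Marczinzik \cite[Proposition 8.5]{CDIM} showed, in an arbitrary Hom-finite triangulated category, that $\Omega^{d+2}_{\Gamma^e}(\Gamma)$ is the twist of $\Gamma$ by {\it some} automorphism. As explained in \cite[\S 2.2]{JM}, this follows from the $(d+2)$-angulated structure of \cite{GKO} and a criterion of Green, Snashall and Solberg \cite{GSS}, in the form given by Hanihara \cite{Han}. That criterion does not name the automorphism, and for the sharper result in the algebraic case \cite{CDIM} refers back to \cite{Dug}. The difference matters for (3), since Enomoto \cite{Eno} has found a twisted periodic algebra that is not periodic. Jasso and Muro \cite{JM} do obtain a bimodule resolution with the correct twist. It represents a universal Massey product of an $A_\infty$-structure, and arises in the course of their much deeper classification theorem. We also mention the work of Godinho \cite{God}, who studies the surjection $\Lambda \rightarrow \Gamma$ from the viewpoint of spherical functors.

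Our proof is closest to that of Dugas, from which we take the complex $Q_{\bullet}$, but it replaces the main argument of each stage. For (1) we resolve the {\it second} variable of $\Tor^{\Lambda}(M,\Gamma)$. A single resolution then serves for all $M$, and tensoring with $M$ kills all of its terms but the two at the ends. For (2) we consider the {\it cokernel} of $Q_{d+2} \rightarrow Q_{d+1}$ in place of its image. The tail of $Q_{\bullet}$ is a free resolution of this cokernel, so its projectivity is just the vanishing of $\Tor_{d+2}^{\Lambda}$ on simple $\Gamma$-modules, and nothing has to be split off. As a result we never resolve a one-sided module over $\Gamma$, and we need neither self-injectivity, nor the criteria of \cite{TEG, GSS}, nor any higher structure. Self-injectivity and the description of $\Omega_{\Gamma}^{d+2}$ become corollaries.

Modules are right modules unless we say otherwise, and $\rmod\Gamma$ is the category of finitely generated ones. Maps are composed from right to left, and $\otimes$ means $\otimes_k$. Bimodules over $\Gamma$ are identified with modules over $\Gamma^e = \Gamma^{\op} \otimes \Gamma$, and $\Omega_{\Gamma^e}$ is the kernel of a projective cover. For a bimodule $V$ and an automorphism $\sigma$ of $\Gamma$, we write ${}_{\sigma}V$ for $V$ with the new left action $a \cdot v = \sigma(a)v$.

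\section{Two resolutions over the endomorphism ring}

We begin by fixing the setting. The stable category $\uB$ is triangulated, with suspension $[1] = \Omega^{-1}$, and the conflations (admissible short exact sequences) of $\B$ give triangles in $\uB$ \cite[Chapter I]{Hap1}. An object $T$ is {\it $d$-cluster tilting} if
\begin{equation}\label{ct}
\add(T) = \{X \in \B \mid \uB(T,X[i]) = 0 \mbox{ for } 1 \leq i < d\}
\end{equation}
and the dual equality holds; we shall use only (\ref{ct}). It implies that $\add(T)$ contains the projective objects and is closed under isomorphism in $\uB$.

From now on $T$ is a $d$-cluster tilting object with $\Omega^d T \cong T$ in $\uB$. Thus also $T[d] \cong T$ in $\uB$, and $T[d] \in \add(T)$. We put
$$\Lambda = \B(T,T), \qquad \Gamma = \uB(T,T), \qquad I = \uB(T,\Omega^d T),$$
where $I$ is a $\Gamma$-bimodule via $a \cdot x \cdot b = \Omega^d(a)\,x\,b$. The algebra $\Gamma$ is finite-dimensional, but we make no finiteness assumption on $\Lambda$.

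For $X \in \add(T)$, the right $\Lambda$-module $\B(T,X)$ and the left $\Lambda$-module $\B(X,T)$ are projective, and for each $\Gamma$-module $M$ the natural map
\begin{equation}\label{reduce}
M \otimes_{\Lambda} \B(X,T) \longrightarrow M \otimes_{\Gamma} \uB(X,T)
\end{equation}
is bijective. Indeed, all three assertions are clear for $X=T$ and pass to finite sums and summands.

Our first resolution is the left-handed version of the one displayed after Theorem 2.5 in \cite{Dug}. Taken on this side, it proves Theorem \ref{main}(1) by itself.

\begin{propos}\label{tor}
Let $M$ be a $\Gamma$-module. Then $\Tor_i^{\Lambda}(M,\Gamma) = 0$ for $i \neq 0,d+1$, and there is an isomorphism of right $\Gamma$-modules $\Tor_{d+1}^{\Lambda}(M,\Gamma) \cong M \otimes_{\Gamma} I$, natural in $M$. In particular, $\Tor_{d+1}^{\Lambda}(\Gamma,\Gamma) \cong I$ as bimodules.
\end{propos}

\noindent
{\it Proof.} For $1 \leq j \leq d$, take the conflation $0 \rightarrow T[j-1] \rightarrow P^j \rightarrow T[j] \rightarrow 0$ defining $T[j]$, with $P^j$ projective-injective. A map out of $T[j-1]$ is stably zero exactly when it extends to $P^j$, so
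$$0 \rightarrow \B(T[j],T) \rightarrow \B(P^j,T) \rightarrow \B(T[j-1],T) \rightarrow \uB(T[j-1],T) \rightarrow 0$$
is exact. The last term is $\Gamma$ for $j=1$. For $2 \leq j \leq d$ it is isomorphic to $\uB(T[j-1],T[d]) \cong \uB(T,T[d-j+1])$, which is zero by (\ref{ct}). Splicing gives a projective resolution of the left $\Lambda$-module $\Gamma$:
\begin{equation}\label{left}
0 \rightarrow \B(T[d],T) \rightarrow \B(P^d,T) \rightarrow \cdots \rightarrow \B(P^1,T) \rightarrow \B(T,T) \rightarrow \Gamma \rightarrow 0.
\end{equation}
By (\ref{reduce}), the functor $M \otimes_{\Lambda} -$ kills the terms in degrees $1,\ldots,d$. What remains is $M$ in degree $0$ and $M \otimes_{\Gamma} \uB(T[d],T)$ in degree $d+1 \geq 2$, so these are the only Tor groups.

To find the right action, extend $b \in \Lambda$ to an endomorphism of the complex $T \rightarrow P^1 \rightarrow \cdots \rightarrow P^d \rightarrow T[d]$. Its last component represents $b[d]$, by the definition of the suspension. Precomposition with this endomorphism is a chain map of (\ref{left}) lifting right multiplication by $b$ on $\Gamma$. Hence $b$ acts on $\Tor_{d+1}^{\Lambda}(M,\Gamma) = M \otimes_{\Gamma} \uB(T[d],T)$ by precomposition with $b[d]$. For this action, the equivalence $\Omega^d = [-d]$ gives a bimodule isomorphism $\uB(T[d],T) \cong I$. $\Box$\\

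Of the second resolution we need only the length. The argument is Iyama's usual one for bounding the global dimension of a higher Auslander algebra \cite{Iyama1, Iyama2}, and we give it in full.

\begin{propos}\label{pd}
Every $M \in \rmod\Gamma$ has projective dimension at most $d+1$ over $\Lambda$.
\end{propos}

\noindent
{\it Proof.} Given a map $f: T^m \rightarrow X$, choose a deflation $p: P \rightarrow X$ with $P$ projective and put $C = T^m \oplus P \in \add(T)$. Then $(f\ p) = (f\ 1)(1 \oplus p)$ is a composite of deflations, so it lies in a conflation $0 \rightarrow X' \rightarrow C \rightarrow X \rightarrow 0$. As the image of $\B(T,p)$ consists of the stably zero maps, we get an exact sequence
$$0 \rightarrow \B(T,X') \rightarrow \B(T,C) \rightarrow \B(T,X) \rightarrow \coker\,\uB(T,f) \rightarrow 0.$$

We apply this $d$ times, to maps $f_j: T^{m_j} \rightarrow X_{j-1}$, obtaining conflations $0 \rightarrow X_j \rightarrow C_j \rightarrow X_{j-1} \rightarrow 0$ for $1 \leq j \leq d$. The first map $f_1: T^{m_1} \rightarrow X_0 = T^{m_0}$ is a lift of a presentation matrix of $M$ over $\Gamma$, so that $\coker\,\uB(T,f_1) \cong M$. For $j \geq 2$ we let the components of $f_j$ span the finite-dimensional space $\uB(T,X_{j-1})$, so that $\uB(T,f_j)$ is onto. Splicing gives an exact sequence
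$$0 \rightarrow \B(T,X_d) \rightarrow \B(T,C_d) \rightarrow \cdots \rightarrow \B(T,C_1) \rightarrow \B(T,X_0) \rightarrow M \rightarrow 0,$$
and it remains to see that $X_d \in \add(T)$.

We show by induction on $i$ that $\uB(T,X_j[i]) = 0$ for $1 \leq i < j \leq d$, using the exact sequence
$$\uB(T,C_j[i-1]) \rightarrow \uB(T,X_{j-1}[i-1]) \rightarrow \uB(T,X_j[i]) \rightarrow \uB(T,C_j[i]) = 0.$$
If $i=1$, the first map is onto by the choice of $f_j$. If $i>1$, the second term is zero by induction. In both cases the third term vanishes. Taking $j=d$, we get $X_d \in \add(T)$ from (\ref{ct}). $\Box$

\section{The bimodule resolution}

In this section we assume that $S = \Gamma/\rad\Gamma$ is separable over $k$. Then $S^e = S^{\op} \otimes S$ is semisimple. Being the quotient of $\Gamma^e$ by a nilpotent ideal, it equals $\Gamma^e/\rad\Gamma^e$. Note that $V \otimes_{\Gamma^e} S^e \cong S \otimes_{\Gamma} V \otimes_{\Gamma} S$ for every bimodule $V$.

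Since $\Lambda$ may be infinite-dimensional, we recall why the following classical test for projectivity (cf. \cite{Eil}) requires no finite generation.

\begin{lemma}\label{nak}
Let $A$ be a finite-dimensional algebra with radical $J$. Any $A$-module $U$ with $\Tor_1^A(U,A/J) = 0$ is projective.
\end{lemma}

\noindent
{\it Proof.} As $J$ is nilpotent, Nakayama's lemma holds for all $A$-modules. Write $U/UJ$ as a direct sum of simple modules, let $P$ be the direct sum of their projective covers, and lift $P \rightarrow U/UJ$ to $g: P \rightarrow U$. Then $g$ is bijective modulo $J$, hence onto. Its kernel $K$ satisfies $K/KJ \cong \Tor_1^A(U,A/J) = 0$, so $K=0$. $\Box$\\

Let $Q_{\bullet}$ be the bar complex of free $\Gamma$-bimodules
$$Q_n = \Gamma \otimes \Lambda^{\otimes n} \otimes \Gamma \quad (n \geq 0), \qquad \partial(a_0 \otimes \cdots \otimes a_{n+1}) = \sum_{i=0}^{n} (-1)^i a_0 \otimes \cdots \otimes a_i a_{i+1} \otimes \cdots \otimes a_{n+1}.$$
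For a right $\Gamma$-module $M$ and a left $\Gamma$-module $N$, the complex $M \otimes_{\Gamma} Q_{\bullet} \otimes_{\Gamma} N = M \otimes \Lambda^{\otimes \bullet} \otimes N$ is the result of applying $M \otimes_{\Lambda} -$ to the bar resolution of $N$ over $\Lambda$. Therefore
\begin{equation}\label{bar}
H_n(M \otimes_{\Gamma} Q_{\bullet} \otimes_{\Gamma} N) \cong \Tor_n^{\Lambda}(M,N),
\end{equation}
naturally in $M$ and $N$.

\begin{therm}\label{res}
The bimodule $U = \coker(\partial: Q_{d+2} \rightarrow Q_{d+1})$ is projective, and there is an exact sequence of bimodules
\begin{equation}\label{seq}
0 \rightarrow I \rightarrow U \rightarrow Q_d \rightarrow \cdots \rightarrow Q_0 \rightarrow \Gamma \rightarrow 0.
\end{equation}
\end{therm}

\noindent
{\it Proof.} By (\ref{bar}) and Proposition \ref{tor}, the homology of $Q_{\bullet}$ is $\Gamma \otimes_{\Lambda} \Gamma = \Gamma$ in degree $0$, is $I$ in degree $d+1$, and is zero elsewhere. This gives (\ref{seq}), and it also shows that
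$$\cdots \rightarrow Q_{d+3} \rightarrow Q_{d+2} \rightarrow Q_{d+1} \rightarrow U \rightarrow 0$$
is a free resolution of $U$. Consequently
$$\Tor_1^{\Gamma^e}(U,S^e) \cong H_{d+2}(S \otimes_{\Gamma} Q_{\bullet} \otimes_{\Gamma} S) \cong \Tor_{d+2}^{\Lambda}(S,S),$$
which is zero by Proposition \ref{pd}. By Lemma \ref{nak}, $U$ is projective. $\Box$\\

\noindent
{\it Proof of Theorem \ref{main}.} Part (1) and the isomorphism $\Tor_{d+1}^{\Lambda}(\Gamma,\Gamma) \cong I$ are contained in Proposition \ref{tor}. Fix an isomorphism $\eta: \Omega^d T \rightarrow T$ in $\uB$. Since $\Omega^d$ is an equivalence, $\sigma(a) = \eta\,\Omega^d(a)\,\eta^{-1}$ defines an automorphism of $\Gamma$, and $x \mapsto \eta x$ is a bimodule isomorphism $I \cong {}_{\sigma}\Gamma$. The twist $V \mapsto {}_{\sigma}V$ is an automorphism of the category of bimodules, so it preserves projectives and commutes with $\Omega_{\Gamma^e}$.

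Every projective resolution of $\Gamma$ is the direct sum of the minimal one and a contractible complex of projectives. Thus Theorem \ref{res} gives ${}_{\sigma}\Gamma \cong \Omega^{d+2}_{\Gamma^e}(\Gamma) \oplus V$ with $V$ projective. If $V \neq 0$, untwisting yields a nonzero projective bimodule summand $\Gamma'$ of $\Gamma$. Such a summand is a product of blocks, and it is semisimple because every $\Gamma'$-module $M \cong M \otimes_{\Gamma} \Gamma'$ is projective. This is excluded by hypothesis, so $V=0$. By induction,
\begin{equation}\label{powers}
\Omega^{(d+2)r}_{\Gamma^e}(\Gamma) \cong {}_{\sigma^r}\Gamma \qquad \mbox{for all } r \geq 1,
\end{equation}
and (2) is proved.

For (3), note that $\sigma^r(a) = \eta_r\,\Omega^{rd}(a)\,\eta_r^{-1}$, where $\eta_r = \eta\,\Omega^d(\eta) \cdots \Omega^{(r-1)d}(\eta)$. If $\theta: \Omega^{rd} \rightarrow \mathrm{Id}$ is an isomorphism of functors on $\ul{\add(T)}$, then $\Omega^{rd}(a) = \theta_T^{-1} a\,\theta_T$. Hence $\sigma^r(a) = uau^{-1}$ for the unit $u = \eta_r\theta_T^{-1}$ of $\Gamma$, and $x \mapsto ux$ is a bimodule isomorphism $\Gamma \cong {}_{\sigma^r}\Gamma$. By (\ref{powers}), $\Gamma$ is periodic with period dividing $(d+2)r$. $\Box$

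\section{Consequences and an example}

The facts about one-sided $\Gamma$-modules on which the original proof rests (see Corollary 3.1 and Theorem 3.2 of \cite{Dug}) can now be read off from (\ref{seq}). We keep the assumptions of Section 3, and allow $\Gamma$ to have semisimple blocks.

\begin{coro}
The algebra $\Gamma$ is self-injective, and $\Omega_{\Gamma}^{d+2} \cong - \otimes_{\Gamma} I \cong \Tor_{d+1}^{\Lambda}(-,\Gamma)$ as functors on its stable module category.
\end{coro}

\noindent
{\it Proof.} All terms of (\ref{seq}) are projective left $\Gamma$-modules, so the sequence stays exact under $M \otimes_{\Gamma} -$. The result is functorial in $M$, has projective middle terms, and exhibits $M \otimes_{\Gamma} I$ as a $(d+2)^{th}$ syzygy of $M$. With Proposition \ref{tor}, this gives the isomorphisms of functors. As $I$ is invertible, it also shows that every module embeds in a projective one. Hence injective modules are projective. $\Box$\\

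\noindent
{\bf Remark.} Let $\Gamma_0 = e\Gamma$ be the product of the non-semisimple blocks of $\Gamma$, where $e$ is a central idempotent. Then $\sigma(e) = e$, and multiplying (\ref{seq}) by $e$ on both sides gives a sequence of the same kind for $\Gamma_0$. So (\ref{powers}) and Theorem \ref{main}(3) hold for $\Gamma_0$, as in Theorem 3.2 of \cite{Dug}.\\

Separability entered the proof only through the equality $S^e = \Gamma^e/\rad\Gamma^e$, but the theorem is false without it. Let $k$ be an imperfect field of characteristic $p$, and let $K = k(c^{1/p})$ with $c \in k \setminus k^p$. Take $\B = \rmod K[x]/(x^3)$ and $d=1$, and let $T$ be the sum of the three indecomposable modules, so that $\Omega T \cong T$ in $\uB$. Then $\Gamma \cong K \otimes \Pi$, where $\Pi$ is the path algebra over $k$ of an oriented $2$-cycle modulo the paths of length two. In particular, $\Gamma$ has no semisimple block.

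Since $K^e \cong K[t]/(t^p)$ and $\Pi$ has infinite global dimension, the minimal bimodule resolutions of $K$ and of $\Pi$ are nonzero in every degree. Their tensor product is a projective bimodule resolution of $\Gamma$. It is minimal, because its differentials vanish modulo the nilpotent ideal $\rad K^e \otimes \Pi^e + K^e \otimes \rad \Pi^e$, and its $n^{th}$ term has dimension at least $n+1$. An isomorphism $\Omega^3_{\Gamma^e}(\Gamma) \cong {}_{\sigma}\Gamma$ would force these dimensions to be bounded, so the conclusion of Theorem \ref{main}(2) fails here.

\end{document}
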